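\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\mR{{\mathbb R}}
\def\mI{{\mathbb I}}
\def\mL{{\mathbb L}}
\def\bE{{\mathbf E}}
\def\bP{{\mathbf P}}
\def\cE{{\mathcal E}}
\def\sA{{\mathscr A}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\1{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[A short proof of the $L^q(L^p)$-theorem for SDEs]
{A short proof of the $L^q(L^p)$-theorem for stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xia, Xie, Zhang and Zhao on the equation
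$$
\dif X_t=b(t,X_t)\dif t+\sigma(t,X_t)\dif W_t,\quad X_0=x\in\mR^d,
$$
with $b$ and $\nabla\sigma$ in subcritical localized $L^q(L^p)$-spaces. It covers strong existence, unconditional pathwise uniqueness, Krylov's estimate, weak differentiability in $x$ and the Bismut--Elworthy--Li formula. All of these are derived from one maximum estimate for parabolic systems with smooth coefficients, proved here by Moser's iteration. The solution is constructed by differentiating the regularized flow with respect to the regularization parameter. Neither maximal regularity nor Zvonkin's transformation is needed.

\bigskip
\noindent\textbf{Keywords}: singular SDE, Krylov's estimate, Moser's iteration, derivative formula.

\noindent\textbf{AMS 2020 Mathematics Subject Classification}: 60H10, 60J60.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $d\geq2$, and let $W$ be a $d$-dimensional Brownian motion on a filtered space $(\Omega,\sF,\bP;(\sF_t)_{t\geq0})$ satisfying the usual conditions. We study the stochastic differential equation (SDE)
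\begin{align}\label{SDE}
\dif X_t=b(t,X_t)\dif t+\sigma(t,X_t)\dif W_t,\quad X_0=x\in\mR^d,
\end{align}
where $b$ is a Borel vector field and $\sigma$ a Borel field of $d\times d$ matrices. A \emph{solution} is a continuous adapted process which satisfies \eqref{SDE} and $\int_0^t|b(s,X_s)|\dif s<\infty$ a.s. for all $t$. It is \emph{strong} if it is adapted to the completed filtration $(\sF^W_t)$ of $W$.

For additive noise, strong well-posedness is due to Veretennikov \cite{Ve} when $b$ is bounded, and to Krylov and R\"ockner \cite{KR} when $b\in L^q(L^p)$ with $\frac dp+\frac2q<1$. Weak differentiability in $x$ was proved in \cite{MMNPZ,MNP} for bounded drifts, and by Zhang \cite{Zh} for integrable drifts and Sobolev diffusion coefficients. Xia, Xie, Zhang and Zhao \cite{XXZZ} unified these results by working in localized spaces. They first establish $L^q(L^p)$-maximal regularity for operators with variable coefficients. They then apply a generalized It\^o formula, Zvonkin's transformation, maximal functions, Khasminskii's estimate, the stochastic Gronwall inequality and the Yamada--Watanabe theorem.

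Another method goes back to Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, who observed that moments of derivatives solve closed parabolic systems, to which energy estimates apply. Krylov \cite{Kr26} estimates the derivative of the flow in this way under Morrey conditions. The work closest to ours is that of Luo and Zhao \cite{LZ}. They combine energy estimates for tensor moments with the compactness method on Wiener space of R\"ockner and Zhao \cite{RZ}; see also \cite{KM,BK}. These papers reach critical coefficients, which we do not. However, their gradient bounds are integrated in $x$, and their uniqueness statements are in general restricted to solutions that obey a Krylov estimate. Our aim is to prove the whole subcritical theorem of \cite{XXZZ} by a short energy argument which needs no compactness criterion.

For a time interval $I$ and $p,q\in(1,\infty)$, put
$$
\|f\|_{p,q;I}:=\sup_{z\in\mR^d}\Big(\int_I\|f(t,\cdot)\|^q_{L^p(B_1(z))}\dif t\Big)^{1/q},
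$$
and write $f\in\widetilde\mL^p_q$ if $\|f\|_{p,q;(0,T)}<\infty$ for all $T>0$. By covering, this norm is equivalent to the one in \cite{XXZZ}. The standing assumption on $\sigma$ is:
\begin{enumerate}[{\bf (H$^\sigma$)}]
\item $\sigma(t,x)$ is uniformly continuous in $x$, uniformly in $t$, and there is $c_0\geq1$ such that $c_0^{-1}|\xi|^2\leq|\sigma(t,x)\xi|^2\leq c_0|\xi|^2$ for all $t,x,\xi$.
\end{enumerate}

The following is \cite[Theorem 1.1]{XXZZ}.

\begin{theorem}\label{Main}
Suppose that {\bf (H$^\sigma$)} holds, and that $\nabla\sigma\in\widetilde\mL^{p_1}_{q_1}$ and $b\in\widetilde\mL^{p_2}_{q_2}$, where $p_i,q_i\in[2,\infty)$ and $\frac d{p_i}+\frac2{q_i}<1$, $i=1,2$. Then \eqref{SDE} has a strong solution $X(x)$ for every $x\in\mR^d$, and any solution driven by $W$ coincides with it. Furthermore, for every $T>0$:
\begin{enumerate}[(i)]
\item (Krylov's estimate) If $p,q\in(1,\infty)$ and $\frac dp+\frac2q<2$, there is $C$ such that for all $x$, all $0\leq t_0<t_1\leq T$ and all Borel $f$,
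$$
\bE\Big(\int_{t_0}^{t_1}|f(s,X_s(x))|\dif s\,\Big|\,\sF_{t_0}\Big)\leq C\|f\|_{p,q;(t_0,t_1)}.
$$
\item (Weak differentiability) Almost surely, $x\mapsto X_t(x)$ is weakly differentiable for all $t$, and for every $m\geq1$,
$$
\sup_{x\in\mR^d}\bE\sup_{t\leq T}|\nabla X_t(x)|^m<\infty.
$$
\item (Derivative formula) For $t>0$, $\varphi\in C^1_b(\mR^d)$, $j=1,\dots,d$ and almost all $x$,
$$
\p_j\bE\varphi(X_t(x))=\frac1t\,\bE\Big(\varphi(X_t(x))\int_0^t\big\<\sigma^{-1}(s,X_s(x))\p_jX_s(x),\dif W_s\big\>\Big).
$$
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The proof also shows that the constants in (i) and (ii) do not depend on the continuity modulus of $\sigma$. The paper \cite{XXZZ} contains a second, independent theorem on weak solutions for endpoint drifts, which is not treated here.
\end{remark}

The proof rests on Theorem \ref{Max}, a maximum estimate for parabolic systems in which the drift may appear under one derivative. Let $X^\eps$ solve \eqref{SDE} with coefficients regularized at scale $\eps$, and let $u_\eps$ solve the associated backward equation. The point is that the operations $\p_\eps$ and $\eps\nabla$ do not lead out of this class of systems.
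\begin{itemize}
\item The $\eps$-derivative of a mollifier is a divergence. So $\p_\eps X^\eps$ obeys the same moment bounds as $\nabla X^\eps$, and $X^\eps$ converges at rate $\eps$. This gives existence and (ii) together.
\item The function $\eps\nabla^2u_\eps$ is bounded, while $\sigma-\sigma_\eps=o(\eps)$ in $L^{q_1}(L^{p_1}_{loc})$. So the classical It\^o formula for $u_\eps$ identifies the marginal laws of an arbitrary solution.
\end{itemize}
We have not seen these two observations used for this problem. The other ingredients are known. Tensor moments come from \cite{BFGM,Kr26,LZ}. Theorem \ref{Max} is Moser's iteration \cite{Mo} for systems with scalar principal part, as in \cite[Chapter VII]{LSU}, and Krylov's estimate was derived from a maximum estimate of this kind in \cite{ZZ}. The rate $\eps$ is in line with the negative-norm stability estimates of Galeati and Ling \cite{GL}. The step from laws to paths is a simple case of Cherny's theorem \cite{Ch}; we prove it by testing with exponential martingales, a device also used in \cite{MNP}.

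Section 2 introduces the regularization, Section 3 proves the maximum estimate, and Section 4 proves Theorem \ref{Main}. We use the following conventions.
\begin{itemize}
\item Repeated indices are summed, $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor, and $\<U\>:=(1+|U|^2)^{1/2}$.
\item Convolutions act in $x$, and $k_\eps(x):=\eps^{-d}k(x/\eps)$ for a kernel $k$.
\item Constants $C$ may change from line to line, but never depend on $\eps$ or $x$.
\end{itemize}

\section{Preliminaries}

Fix $T>0$. Below, $I=(t_0,t_1)$ is a subinterval of $(0,T)$, of length $|I|$. Fix also a finite set $\Theta$ of pairs $(p,q)\in(1,\infty)^2$ with $\frac dp+\frac2q<2$, containing $(\frac{p_1}2,\frac{q_1}2)$ and $(\frac{p_2}2,\frac{q_2}2)$. This is possible because $p_i>d\geq 2$ and $q_i>2$. To treat these pairs together, set
$$
[h]_I:=\inf\Big\{\sum_{(p,q)\in\Theta}\|h_{p,q}\|_{p,q;I}:\ |h|\leq\sum_{(p,q)\in\Theta}h_{p,q}\ \text{ a.e. on }I\times\mR^d\Big\}
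$$
and $[h]:=[h]_{(0,T)}$. This seminorm is monotone in $|h|$, and $[\,|b|^2+|\nabla\sigma|^2]<\infty$. Translation invariance and the Minkowski and Cauchy--Schwarz inequalities give
\begin{align}\label{Conv}
[k*h]_I\leq\|k\|_{L^1}[h]_I,\qquad[\,|k*h|^2]_I\leq\|k\|^2_{L^1}[\,|h|^2]_I.
\end{align}

\begin{lemma}\label{Ext}
Let $\mu$ be a finite Borel measure on $I\times\mR^d$. If $\mu(f)\leq K\|f\|_{p,q;I}$ for all nonnegative $f\in C_c^\infty(\mR^{1+d})$, then the same holds for all nonnegative Borel $f$.
\end{lemma}
\begin{proof}
The bound extends to nonnegative $f\in C_c$. Letting $f$ decrease to the indicator of a compact Lebesgue-null set shows that $\mu$ is absolutely continuous. A bounded $f$ with compact support is the limit of its space-time mollifications, boundedly a.e. and in norm. Monotone convergence gives the general case.
\end{proof}

Let $\rho\in C_c^\infty(B_1)$ be even and nonnegative with integral one, and define
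$$
\beta_\eps:=\frac b{1+\eps|b|},\qquad b_\eps:=\rho_\eps*\beta_\eps,\qquad\sigma_\eps:=\rho_\eps*\sigma,\qquad a_\eps:=\tfrac12\sigma_\eps\sigma_\eps^*.
$$
Since $\sigma_\eps\to\sigma$ uniformly, there is $\eps_0\in(0,1]$ such that the eigenvalues of $a_\eps$ lie in $[(4c_0)^{-1},c_0]$ for $\eps\in(0,\eps_0]$. Only such $\eps$ are considered. We write $\sL_\eps:=a_\eps^{ij}\p_{ij}+b_\eps^i\p_i$, and $\sL$ for the same operator built from $\sigma$ and $b$.

The kernels $\psi^i(z):=-z^i\rho(z)$ have integral zero and satisfy $\p_\eps\rho_\eps=\p_i\psi^i_\eps$. Hence
\begin{align}\label{Deps}
\p_\eps\sigma_\eps=\psi^i_\eps*\p_i\sigma,\qquad
\p_\eps b_\eps=\p_i(\psi^i_\eps*\beta_\eps)+\rho_\eps*\p_\eps\beta_\eps,\qquad|\p_\eps\beta_\eps|=|\beta_\eps|^2\leq|b|^2.
\end{align}

\begin{lemma}\label{Reg}
\begin{enumerate}[(i)]
\item $[\,|b_\eps|^2+|\eps\nabla b_\eps|^2+|\nabla a_\eps|^2+|\nabla\sigma_\eps|^2+|\p_\eps\sigma_\eps|^2]\leq C$.
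\item For every $R>0$, as $\eps\to0$,
$$
\|\1_{B_R}(b_\eps-b)\|_{p_2,q_2;(0,T)}+\eps^{-1}\|\1_{B_R}(\sigma_\eps-\sigma)\|_{p_1,q_1;(0,T)}\to0.
$$
\item There are bounded Borel $G_\eps\geq0$ with $[G_\eps^2]\leq C$ and $|\sigma_\eps-\sigma|\leq\eps\,\rho_\eps*G_\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use \eqref{Conv}, \eqref{Deps}, $\eps\nabla b_\eps=(\nabla\rho)_\eps*\beta_\eps$ and $|\nabla a_\eps|\leq C|\nabla\sigma_\eps|$.

(ii) By dominated convergence, $\beta_\eps\to b$ in $L^{q_2}(0,T;L^{p_2}_{loc})$, and hence so does $b_\eps$. Since $\int\psi^i=0$, \eqref{Deps} shows that $\p_\eps\sigma_\eps\to0$ in $L^{q_1}(0,T;L^{p_1}_{loc})$. The same is then true of the average $\eps^{-1}\int_0^\eps\p_\theta\sigma_\theta\,\dif\theta=\eps^{-1}(\sigma_\eps-\sigma)$.

(iii) Let $\eps G_\eps(t,y)$ be the oscillation of $\sigma(t,\cdot)$ on $B_{2\eps}(y)$. Then $|\sigma_\eps-\sigma|(t,x)\leq\eps G_\eps(t,y)$ whenever $|x-y|<\eps$, and we integrate this against $\rho_\eps(x-y)\dif y$. As $p_1>d$, Morrey's inequality gives
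$G_\eps(t,y)^{p_1}\leq C\eps^{-d}\int_{B_{2\eps}(y)}|\nabla\sigma(t,\cdot)|^{p_1}$.
Therefore $\|G_\eps\|_{p_1,q_1;(0,T)}\leq C$.
\end{proof}

Call a Borel function of $(t,x)$ \emph{regular} if it is smooth in $x$ and each of its $x$-derivatives of order $\geq0$ is bounded. A \emph{regular solution} of a parabolic equation is a regular function satisfying the equation integrated in time. The coefficients $b_\eps,\sigma_\eps$ are regular. They are also smooth in $(x,\eps)$, with bounded derivatives when $\eps$ stays away from zero.

Let $X^\eps_{s,t}(x)$ solve \eqref{SDE} with coefficients $b_\eps,\sigma_\eps$, starting from $x$ at time $s$, and let $X^\eps_t:=X^\eps_{0,t}$. We use three classical qualitative facts about SDEs with smooth coefficients.
\begin{enumerate}[(F1)]
\item $X^\eps_t(x)$ has a version that is $C^1$ in $(x,\eps)$, with derivatives continuous in $(t,x,\eps)$ which solve the differentiated equations.
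\item For regular $f$ and $\varphi\in C_b^\infty$, the function
$$
u(s,x):=\bE\Big(\varphi(X^\eps_{s,t_1}(x))+\int_s^{t_1}f(t,X^\eps_{s,t}(x))\dif t\Big)
$$
is a regular solution of $(\p_s+\sL_\eps)u+f=0$, $u(t_1)=\varphi$.
\item For regular $N\times N$ matrix fields $A,S^1,\dots,S^d$, let $\Gamma_{s,t}(x)$ solve
$$
\dif\Gamma_{s,t}=A(t,X^\eps_{s,t}(x))\Gamma_{s,t}\dif t+S^k(t,X^\eps_{s,t}(x))\Gamma_{s,t}\dif W^k_t,\quad\Gamma_{s,s}=\mI.
$$
Then $M(s,x):=\bE\Gamma_{s,t_1}(x)$ is a regular solution of
$$
(\p_s+\sL_\eps)M+\sigma_\eps^{ik}(\p_iM)S^k+MA=0,\quad M(t_1)=\mI.
$$
\end{enumerate}
For (F1) see \cite[Section 4.6]{Ku}, with $\eps$ as an extra coordinate. Facts (F2) and (F3) are Kolmogorov's backward equation \cite[Sections 2.8--2.9]{Kr80}. They need no ellipticity, and extend to coefficients measurable in $t$ by mollifying in $t$, as in \cite[Section 5]{Kr26}.

\section{A maximum estimate for parabolic systems}

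Let $a$ be a regular symmetric matrix field with eigenvalues in $[\nu,\nu^{-1}]$, where $\nu>0$. For regular $\mR^N$-valued $F=(F^1,\dots,F^d)$ and $H$, consider the system
\begin{align}\label{PDE}
\p_tU+a^{ij}\p_{ij}U+\p_iF^i+H=0\ \text{ on }I\times\mR^d,\qquad U(t_1)=0.
\end{align}

\begin{theorem}\label{Max}
For all $\Lambda,\eta>0$ there is $\delta=\delta(\Lambda,\eta,d,\nu,\Theta)\in(0,1]$ with the following property. Suppose that $|I|\leq\delta$, that $U$ is a regular solution of \eqref{PDE}, and that
\begin{align}\label{Str}
|\nabla a|\leq g,\qquad|F|\leq g\<U\>,\qquad|H|\leq g|\nabla U|+g^2\<U\>
\end{align}
for some $g$ with $[g^2]_I\leq\Lambda$. Then $|U|\leq\eta$ on $I\times\mR^d$.
\end{theorem}
\begin{proof}
In this proof, constants depend only on $d,\nu,\Theta$. Dividing $U,F,H,g$ by a number in $(0,1]$ preserves \eqref{PDE} and \eqref{Str}. So it is enough to show that $|U|\leq C$ whenever $|I|\leq\delta(\Lambda)$, with $C$ independent of $\Lambda$. Put $w:=\<U\>$, $h:=1+g^2$ and, for $r\geq2$,
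$$
\cE_r:=\sup_z\Big(\sup_{t\in I}\int_{B_1(z)}w^r\dif x+\int_I\!\int_{B_1(z)}|\nabla w^{r/2}|^2\dif x\dif t\Big)\in[\,|B_1|,\infty).
$$

(i) \emph{Energy inequality.} Since $U\cdot\p_jU=w\p_jw$, we have $|\nabla w|\leq|\nabla U|$, $|\nabla(w^{r-2}U)|\leq rw^{r-2}|\nabla U|$ and
$$
a^{ij}\p_i(w^{r-2}U)\cdot\p_jU=w^{r-2}a^{ij}\big(\p_iU\cdot\p_jU+(r-2)\p_iw\,\p_jw\big)\geq\nu w^{r-2}|\nabla U|^2.
$$
Let $\chi$ be a translate of a fixed cutoff, equal to one on $B_1(z)$ and supported in $B_2(z)$. Multiply \eqref{PDE} by $\Psi:=\chi^2w^{r-2}U$ and integrate by parts. By \eqref{Str} and Young's inequality,
\begin{align*}
-\frac1r\frac{\dif}{\dif t}\int\chi^2w^r
&=-\int\p_i\Psi\cdot(a^{ij}\p_jU+F^i)+\int\Psi\cdot(H-\p_ia^{ij}\p_jU)\\
&\leq-\nu\int\chi^2w^{r-2}|\nabla U|^2+C\int_{B_2(z)}\big(r\sqrt h\,\chi w^{r-1}|\nabla U|+hw^r\big)\\
&\leq-\frac\nu2\int\chi^2w^{r-2}|\nabla U|^2+Cr^2\int_{B_2(z)}hw^r.
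\end{align*}
Integrate in time, using $w(t_1)=1$ and $|\nabla w^{r/2}|^2\leq r^2w^{r-2}|\nabla U|^2$. Covering $B_2(z)$ by unit balls, we get
\begin{align}\label{En}
\cE_r\leq Cr^4\Big(1+\sup_z\int_I\!\int_{B_1(z)}hw^r\Big).
\end{align}

(ii) \emph{Interpolation.} For $(p,q)\in\Theta$ the conjugate exponents satisfy $\frac d{p'}+\frac2{q'}>d$. Fix $\kappa>1$ such that $\frac d{p'}+\frac2{q'}>\kappa d$ for all these pairs. For $k\in\{1,\kappa\}$ put
$$
s:=2kp',\qquad\theta:=2kq',\qquad\alpha:=\tfrac d2-\tfrac ds,\qquad\text{so that}\quad0<\alpha<\tfrac2\theta<1.
$$
On a unit ball $B$, the Gagliardo--Nirenberg inequality reads $\|v\|_{L^s}\leq C\|v\|_{L^2}^{1-\alpha}\|v\|_{H^1}^\alpha$. Together with H\"older's inequality in time it gives, for $|I|\leq1$,
$$
\|w^{r/2}\|_{L^\theta(I;L^s(B))}\leq C|I|^{\frac1\theta-\frac\alpha2}\cE_r^{1/2}.
$$
Hence there is $\gamma=\gamma(d,\Theta)>0$ such that, for any function $h_{p,q}$,
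$$
\int_I\!\int_B|h_{p,q}|w^{kr}\leq\|h_{p,q}\|_{p,q;I}\|w^{r/2}\|^{2k}_{L^\theta(I;L^s(B))}\leq C|I|^\gamma\|h_{p,q}\|_{p,q;I}\,\cE_r^k.
$$
Summing over $\Theta$ and using \eqref{En} with $kr$ in place of $r$, we find $C_1\geq1$ such that
\begin{align}\label{It}
\cE_{kr}\leq C_1r^4\big(1+|I|^\gamma[h]_I\,\cE_r^k\big),\qquad k\in\{1,\kappa\},\quad r\geq2.
\end{align}

(iii) \emph{Iteration.} As $[h]_I\leq C+\Lambda$, we can choose $\delta$ so that $|I|^\gamma[h]_I\leq(32C_1)^{-1}$. Then \eqref{It} with $k=1$, $r=2$ gives $\cE_2\leq32C_1$. With $k=\kappa$ it gives $\cE_{\kappa r}\leq Cr^4\cE_r^\kappa$, since $\cE_r\geq|B_1|$. For $r_n:=2\kappa^n$ this means
$$
\frac{\log\cE_{r_{n+1}}}{r_{n+1}}\leq\frac{\log\cE_{r_n}}{r_n}+\frac{\log(Cr_n^4)}{r_{n+1}}.
$$
The last terms are summable, so $\sup w\leq\sup_n\cE_{r_n}^{1/r_n}\leq C$.
\end{proof}

For regular $f$, denote by $u^f_\eps$ the function in (F2) with $\varphi=0$.

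\begin{corollary}\label{Kol}
For every $\eta>0$ there is $\delta>0$, independent of $\eps$, such that the following hold on $I\times\mR^d$ when $|I|\leq\delta$.
\begin{enumerate}[(i)]
\item $|u^f_\eps|\leq[f]_I$ for every regular $f$.
\item If $f=\rho_\eps*\phi$, where $\phi$ is bounded and Borel with $[\phi^2]_I\leq1$, then
$$
|u^f_\eps|+|\nabla u^f_\eps|+\eps|\nabla^2u^f_\eps|\leq\eta.
$$
\end{enumerate}
\end{corollary}
\begin{proof}
Write $u:=u^f_\eps$, $\sA:=\p_t+a_\eps^{ij}\p_{ij}$ and $Q:=b_\eps\cdot\nabla u+f$, so that $\sA u+Q=0$.

(i) By linearity we may assume $[f]_I\leq1$ and prove $|u|\leq1$. This is Theorem \ref{Max} with $F=0$, $H=Q$ and $g=|\nabla a_\eps|+|b_\eps|+|f|^{1/2}$.

(ii) Differentiating the equation twice gives
\begin{align*}
\sA(\p_ku)+\p_kQ+\p_ka_\eps^{ij}\,\p_{ij}u&=0,\\
\sA(\eps\p_{kl}u)+\p_l\big(\eps\p_kQ+\p_ka_\eps^{ij}\,\eps\p_{ij}u\big)+\p_la_\eps^{ij}\,\eps\p_{ijk}u&=0.
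\end{align*}
Thus $U:=(u,\nabla u,\eps\nabla^2u)$ solves a system \eqref{PDE}, where $\p_kQ$ and $\p_l(\cdots)$ make up $\p_iF^i$. Take
$$
g:=C\big(1+|\nabla a_\eps|+|b_\eps|+\eps|\nabla b_\eps|+|f|+\eps|\nabla f|\big).
$$
Then \eqref{Str} holds, because $|\nabla^2u|+\eps|\nabla^3u|\leq2|\nabla U|$ and
$$
|Q|+\eps|\nabla Q|\leq C\big(|b_\eps|+\eps|\nabla b_\eps|+|f|+\eps|\nabla f|\big)\<U\>.
$$
Since $\eps\nabla f=(\nabla\rho)_\eps*\phi$, Lemma \ref{Reg}(i) and \eqref{Conv} give $[g^2]_I\leq C$. Apply Theorem \ref{Max} with $\eta/3$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

We need three lemmas. The first two concern the regularized flow, and the third concerns an arbitrary solution of \eqref{SDE}.

\begin{lemma}\label{Lin}
Let $A^0,\dots,A^d,S^1,\dots,S^d$ be regular $N\times N$ matrix fields with
$$
\Big[\,|A^0|+\sum_{i=1}^d\big(|A^i|^2+|S^i|^2\big)\Big]\leq\Lambda.
$$
Let $V_0\in\mR^N$ and
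\begin{align}\label{LinEq}
\dif V_t=(A^0+\p_iA^i)(t,X^\eps_t(x))V_t\dif t+S^k(t,X^\eps_t(x))V_t\dif W^k_t.
\end{align}
Then $\bE\sup_{t\leq T}|V_t|^m\leq C|V_0|^m$ for every $m\geq1$, where $C$ depends on the matrix fields only through $N$ and $\Lambda$.
\end{lemma}
\begin{proof}
Let $M$ be given by (F3) with $A=A^0+\p_iA^i$. By It\^o's formula,
$\bE(V_{t_1}|\sF_t)=M(t,X^\eps_t(x))V_t$ for $t\leq t_1$. The function $U:=M-\mI$ solves \eqref{PDE} with $a=a_\eps$ and
$$
F^i=MA^i,\qquad H=(\p_iM)\big(b_\eps^i\mI+\sigma_\eps^{ik}S^k-A^i\big)+MA^0.
$$
Condition \eqref{Str} holds with $g=C\big(|\nabla a_\eps|+|b_\eps|+|A^0|^{1/2}+\sum_i(|A^i|+|S^i|)\big)$. By Theorem \ref{Max} there is $\delta>0$ such that, for $|I|\leq\delta$,
\begin{align}\label{Half}
|\bE(V_{t_1}|\sF_t)-V_t|\leq\tfrac12|V_t|,\qquad t\in[t_0,t_1].
\end{align}

We may take $m$ to be an even integer. For a matrix $K$, let $K_{(j)}$ denote its action on the $j$-th factor of $(\mR^N)^{\otimes m}$. By It\^o's formula, $V^{\otimes m}$ solves \eqref{LinEq} with $A^i$, $S^k$, $A^0$ replaced by
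$$
\sum_jA^i_{(j)},\qquad\sum_jS^k_{(j)},\qquad\sum_jA^0_{(j)}+\sum_{j<l}S^k_{(j)}S^k_{(l)}.
$$
These fields satisfy the hypothesis with $C\Lambda$ in place of $\Lambda$. After decreasing $\delta$, \eqref{Half} therefore holds for $V^{\otimes m}$ too. Since $|V|^m$ is a linear function of $V^{\otimes m}$ and $|V^{\otimes m}|=|V|^m$, it follows that $\bE|V_{t_1}|^m\leq C\bE|V_{t_0}|^m$. Also, \eqref{Half} gives $|V_t|\leq2|\bE(V_{t_1}|\sF_t)|$. So by Doob's inequality,
$$
\bE\sup_{t\in I}|V_t|^m\leq C\bE|V_{t_1}|^m\leq C\bE|V_{t_0}|^m.
$$
Now cover $[0,T]$ by finitely many intervals of length at most $\delta$.
\end{proof}

\begin{lemma}\label{Flow}
For every $m\geq1$,
$$
\sup_{\eps,x}\,\bE\sup_{t\leq T}\big(|\nabla X^\eps_t(x)|+|\p_\eps X^\eps_t(x)|\big)^m<\infty.
$$
\end{lemma}
\begin{proof}
Fix $(\xi,\theta)\in\mR^d\times\mR$ and put $V_t:=(\xi^j\p_jX^\eps_t(x)+\theta\p_\eps X^\eps_t(x),\theta)\in\mR^{d+1}$. By (F1) and \eqref{Deps}, $V$ solves \eqref{LinEq} with $V_0=(\xi,\theta)$ and
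$$
A^0=\begin{pmatrix}0&\rho_\eps*\p_\eps\beta_\eps\\0&0\end{pmatrix},\quad
A^i=\begin{pmatrix}b_\eps e_i^*&\psi^i_\eps*\beta_\eps\\0&0\end{pmatrix},\quad
S^k=\begin{pmatrix}\nabla\sigma_\eps^{\cdot k}&\p_\eps\sigma_\eps^{\cdot k}\\0&0\end{pmatrix},
$$
where $e_i$ is the $i$-th basis vector and $\sigma_\eps^{\cdot k}$ is the $k$-th column of $\sigma_\eps$. By \eqref{Conv}, \eqref{Deps} and Lemma \ref{Reg}(i), Lemma \ref{Lin} applies with $\Lambda$ independent of $\eps$.
\end{proof}

\begin{lemma}\label{Law}
Any two solutions of \eqref{SDE} starting from $x$, possibly on different probability spaces, have the same law at each time $t\leq T$.
\end{lemma}
\begin{proof}
Let $Y$ be a solution. Let $\eta>0$, to be chosen independently of $Y$, and let $|I|\leq\delta$ with $\delta$ from Corollary \ref{Kol}. For $R>0$ define
$$
\tau_R:=\inf\Big\{t:|Y_t|+\int_0^t|b(s,Y_s)|\dif s\geq R\Big\},\qquad
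\mu(f):=\bE\int_I\1_{\{s<\tau_R\}}f(s,Y_s)\dif s.
$$
The measure $\mu$ is carried by $I\times B_R$, and $\mu(|b|)\leq R$.

Let $\phi$ be bounded and Borel with $[\phi^2]_I\leq1$, and put $u_\eps:=u_\eps^{\rho_\eps*\phi}$. Then
$(\p_t+\sL)u_\eps=-\rho_\eps*\phi+(\sL-\sL_\eps)u_\eps$, and Corollary \ref{Kol}(ii) gives
$$
|u_\eps|\leq\eta,\qquad|(\sL-\sL_\eps)u_\eps|\leq C\eta D_\eps,\qquad\text{where}\quad D_\eps:=|b-b_\eps|+\eps^{-1}|\sigma-\sigma_\eps|.
$$
Apply It\^o's formula to $u_\eps(t,Y_t)$ between $t_0$ and $(\tau_R\vee t_0)\wedge t_1$. Since $u_\eps(t_1)=0$,
\begin{align}\label{Ito}
|\mu(\rho_\eps*\phi)-\bE u_\eps(t_0,Y_{t_0})|\leq\eta\bP(\tau_R<t_1)+C\eta\,\mu(D_\eps).
\end{align}

We claim that $\mu(D_\eps)\to0$. Let $K_\eps$ be the supremum of $\mu(\rho_\eps*\phi)$ over all $\phi$ as above. It is finite, because
$$
\mu(\rho_\eps*\phi)\leq\|\rho_\eps\|_\infty\int_I\!\int_{B_{R+1}}(1+\phi^2).
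$$
By Lemma \ref{Reg}(iii), $D_\eps\leq|b|+\rho_\eps*(|\beta_\eps|+G_\eps)$. The function $|\beta_\eps|+G_\eps$ is bounded, and $[(|\beta_\eps|+G_\eps)^2]\leq C$. Thus $\mu(D_\eps)\leq R+CK_\eps$, and \eqref{Ito} yields
$$
K_\eps\leq2\eta+C_2\eta(R+K_\eps),
$$
with $C_2\geq1$ independent of $\eps,\eta,R,I$ and $Y$. Choose $\eta:=1/(2C_2)$. Then $K_\eps\leq2+R$. Letting $\eps\to0$, we obtain for $\phi\in C_c^\infty(\mR^{1+d})$
$$
\mu(\phi)\leq(2+R)[\phi^2]_I^{1/2}\leq(2+R)\|\phi\|_{p_i,q_i;I},\qquad i=1,2.
$$
By Lemma \ref{Ext}, the resulting bounds on $\mu$ hold for nonnegative Borel functions. The claim now follows from Lemma \ref{Reg}(ii).

Take $\phi\in C_c^\infty(\mR^{1+d})$ with $[\phi^2]_I\leq1$. Letting $\eps\to0$ and then $R\to\infty$ in \eqref{Ito}, we get
$$
\bE\int_I\phi(s,Y_s)\dif s=\lim_{\eps\to0}\bE u_\eps(t_0,Y_{t_0}).
$$
The functions $u_\eps$ do not depend on $Y$, and $Y$ has continuous paths. Hence the law of $Y_{t_0}$ determines the law of $Y_t$ for every $t\in[t_0,t_1]$. Since $\delta$ does not depend on $Y$ either, the lemma follows by induction over intervals of length at most $\delta$.
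\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
It suffices to work on $[0,T]$.

\medskip\noindent
\emph{Construction.} Integrating the bound of Lemma \ref{Flow} along a segment gives
\begin{align}\label{Lip}
\bE\sup_{t\leq T}|X^\eps_t(x)-X^{\eps'}_t(y)|^m\leq C\big(|x-y|+|\eps-\eps'|\big)^m.
\end{align}
So $X^\eps(x)$ converges in $L^m(\Omega;C([0,T];\mR^d))$, as $\eps\to0$, to an $(\sF^W_t)$-adapted process $X(x)=X^0(x)$, and \eqref{Lip} holds for all $\eps,\eps'\in[0,\eps_0]$. By Kolmogorov's criterion with $m>d+1$, we may take $X^\eps_t(x)$ jointly continuous on $[0,T]\times\mR^d\times[0,\eps_0]$.

\medskip\noindent
\emph{Proof of (i).} Include the given pair $(p,q)$ in $\Theta$. Let $f\in C_c^\infty(\mR^{1+d})$ and $\eps>0$. For $|I|\leq\delta$, It\^o's formula and Corollary \ref{Kol}(i) give
$$
\bE\Big(\int_If(s,X^\eps_s(x))\dif s\,\Big|\,\sF_{t_0}\Big)=u_\eps^f(t_0,X^\eps_{t_0}(x))\leq\|f\|_{p,q;I}.
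$$
Subdividing a general $I$, we get for every $E\in\sF_{t_0}$
\begin{align}\label{Kry}
\bE\Big(\1_E\int_If(s,X^\eps_s(x))\dif s\Big)\leq C\bP(E)\|f\|_{p,q;I}.
\end{align}
This passes to $\eps=0$ by bounded convergence, and then to nonnegative Borel $f$, for all $\eps\in[0,\eps_0]$, by Lemma \ref{Ext}. This proves (i).

\medskip\noindent
\emph{Existence.} By (i), $\bE\int_0^T|b(s,X_s)|\dif s<\infty$. By {\bf (H$^\sigma$)}, $\sigma_\eps(s,X^\eps_s)\to\sigma(s,X_s)$ boundedly, so the stochastic integrals converge in $L^2$. For the drift, let $\Omega^\eps_R$ be the event that $X^\eps$ and $X$ stay in $B_R$ up to time $T$. For any $\phi\in C_c(\mR^{1+d};\mR^d)$,
$$
|b_\eps(s,X^\eps_s)-b(s,X_s)|\leq|b_\eps-\phi|(s,X^\eps_s)+|\phi(s,X^\eps_s)-\phi(s,X_s)|+|\phi-b|(s,X_s).
$$
So \eqref{Kry} and Lemma \ref{Reg}(ii) give
$$
\limsup_{\eps\to0}\bE\Big(\1_{\Omega^\eps_R}\int_0^T|b_\eps(s,X^\eps_s)-b(s,X_s)|\dif s\Big)\leq C\|\1_{B_R}(b-\phi)\|_{p_2,q_2;(0,T)}.
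$$
The right side can be made arbitrarily small, and $\inf_\eps\bP(\Omega^\eps_R)\to1$ as $R\to\infty$ by \eqref{Lip}. Hence the drift integrals converge in probability, and $X(x)$ is a strong solution.

\medskip\noindent
\emph{Uniqueness.} Let $Y$ be any solution driven by $W$ with $Y_0=x$. For a bounded Borel function $\zeta:[0,T]\to\mR^d$, put
$$
Z_\zeta:=\exp\Big(\int_0^T\<\zeta_s,\dif W_s\>-\frac12\int_0^T|\zeta_s|^2\dif s\Big).
$$
By Girsanov's theorem, under $Z_\zeta\cdot\bP$ both $X=X(x)$ and $Y$ solve \eqref{SDE} with drift $b+\sigma\zeta$. This drift also belongs to $\widetilde\mL^{p_2}_{q_2}$. Lemma \ref{Law} therefore gives $\bE(Z_\zeta\varphi(Y_t))=\bE(Z_\zeta\varphi(X_t))$ for bounded Borel $\varphi$ and $t\leq T$. The $Z_\zeta$ span a dense subspace of $L^2(\sF^W_T)$, so $\bE(\varphi(Y_t)|\sF^W_T)=\varphi(X_t)$. Consequently
$$
\bE|\varphi(Y_t)-\varphi(X_t)|^2=\bE\varphi(Y_t)^2-\bE\varphi(X_t)^2=0.
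$$
Thus $Y_t=X_t$ a.s. for each $t$, and $Y=X$ by continuity.

\medskip\noindent
\emph{Proof of (ii).} Put $\Delta^n_jX_t(x):=n(X_t(x+e_j/n)-X_t(x))$. Define $\p_jX_t(x)$ as $\lim_n\Delta^n_jX_t(x)$ where this limit exists, and as zero elsewhere. By \eqref{Lip} and Fatou's lemma, for every $x$ and $R$,
$$
\bE\sup_{t\leq T}|\p_jX_t(x)|^m\leq C,\qquad
\bE\liminf_n\int_{B_R}\sup_{t\leq T}|\Delta^n_jX_t(y)|^2\dif y<\infty.
$$
The second bound shows that a.s. $X_t\in W^{1,2}_{loc}$ for all $t\leq T$. A continuous Sobolev function is absolutely continuous on almost every line parallel to $e_j$. So $\p_jX_t$ is the weak derivative of $X_t$, and (ii) follows.

\medskip\noindent
\emph{Proof of (iii).} Let $t\leq T$, and first let $\varphi\in C_b^\infty$. For $\eps\in[0,\eps_0]$, with $\sigma_0:=\sigma$, put
$$
J^\eps(x):=\int_0^t\big\<\sigma_\eps^{-1}(s,X^\eps_s(x))\p_jX^\eps_s(x),\dif W_s\big\>.
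$$
For $\eps>0$ we repeat the argument of Elworthy and Li \cite{EL}. With $v(s,x):=\bE\varphi(X^\eps_{s,t}(x))$, (F2) and It\^o's formula give
$\varphi(X^\eps_t)=v(0,x)+\int_0^t\<(\sigma_\eps^*\nabla v)(s,X^\eps_s),\dif W_s\>$. By It\^o's isometry,
\begin{align}\label{BEL}
\bE\big(\varphi(X^\eps_t(x))J^\eps(x)\big)=\int_0^t\p_j\bE\big(v(s,X^\eps_s(x))\big)\dif s=t\,\p_j\bE\varphi(X^\eps_t(x)).
\end{align}

Now let $\eps\to0$. In $L^2(\Omega\times(0,t)\times B_R)$ we have $X^\eps\to X$, and $\p_jX^\eps$ is bounded by Lemma \ref{Flow}. Hence $\p_jX^\eps\to\p_jX$ weakly. Since $\sigma_\eps^{-1}(s,X^\eps_s)\to\sigma^{-1}(s,X_s)$ boundedly, the integrands of $J^\eps$ converge weakly as well. The It\^o integral is a bounded linear map, so $J^\eps\to J^0$ weakly in $L^2(\Omega\times B_R)$. In the same space, $\varphi(X^\eps_t)\to\varphi(X_t)$ strongly. Thus the outer members of \eqref{BEL} converge as distributions in $x$, and
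$$
t\,\p_j\bE\varphi(X_t(\cdot))=\bE\big(\varphi(X_t(\cdot))J^0(\cdot)\big).
$$
This identity is stable under uniform convergence of $\varphi$, so it extends to $\varphi\in C^1_b$. For such $\varphi$, the function $\bE\varphi(X_t(\cdot))$ is Lipschitz by \eqref{Lip}, and the identity holds at almost every point.
\end{proof}

\end{document}
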